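\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\D}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\title{\bf Trapped surfaces without singularities in quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The massive fields of quadratic gravity are known to violate the convergence conditions assumed in the singularity theorems.
We prove that the conclusion of Penrose's theorem fails as well.
For all non-tachyonic couplings and any total mass, we construct smooth, asymptotically flat vacuum solutions with Cauchy surface $\mathbb R^3$ which contain a trapped sphere and are future causally geodesically complete.
Both properties hold simultaneously in the original frame and in the Einstein frame, and the curvature can be made arbitrarily small everywhere.
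The solutions satisfy the full non-linear equations.
They describe outgoing shells of the scalar and of the spin-2 ghost, whose gravitational effects cancel as they disperse.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In general relativity, a trapped surface marks the point after which collapse cannot be undone.
Penrose's theorem~\cite{Penrose,HE} states that a spacetime with a non-compact Cauchy surface and a closed future trapped surface is future null geodesically incomplete, provided that
\begin{equation}
\Delta\equiv R_{\mu\nu}\,k^\mu k^\nu\ge 0
\label{eq:ncc}
\end{equation}
for all null vectors $k^\mu$.
The field equations enter only through this condition, which drives the focusing of light rays in the Raychaudhuri equation.
Quantum corrections change the field equations, so one may hope that they change the outcome.
The natural place to test this is quadratic gravity, the renormalisable theory in which the graviton is accompanied by a massive scalar and a massive spin-2 ghost~\cite{Stelle}.
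Frolov and Vilkovisky proposed long ago that such higher-derivative terms could make the trapped region close up without a singularity~\cite{FV}.

Kuntz and Casadio~\cite{KC} computed $\Delta$ in the Einstein frame of quadratic gravity, for an isotropic ghost and for weak fields.
They found negative contributions and concluded that singularities need not form.
Kuipers and Calmet~\cite{KuCa} reached a similar conclusion, and observed that only the ghost can violate Eq.~\eqref{eq:ncc}.
These results remove a hypothesis of the theorem, but they do not decide whether any solution escapes its conclusion.
They also leave open whether the answer depends on the choice of field variables, as suggested in Ref.~\cite{KC}.

To our knowledge, studies of particular solutions have not settled the matter for isolated systems.
The singularity-free cosmologies of Ref.~\cite{AEP} are homogeneous and need both matter and a tachyonic scalar.
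Homogeneous dust still collapses~\cite{BDKS}.
In numerical evolutions, unstable spherical black holes either settle at a larger mass or shrink with diverging curvature~\cite{ES}.
Regular black holes have been obtained from other actions~\cite{BC}, and the violation of Eq.~\eqref{eq:ncc} needed to remove a trapped region has been analysed kinematically~\cite{BLV}.

Here we construct asymptotically flat vacuum solutions of quadratic gravity that contain a trapped sphere and are future causally geodesically complete, in the original frame and in the Einstein frame alike.
They exist for all positive masses of the two fields and for any total mass.
The precise statement is at the end of Sec.~\ref{sec:trap}.

The idea is to place outgoing wave packets of the scalar and of the ghost near a sphere of large radius $\ell$.
Their amplitude is small, of order $\ell^{-1/2}$, but each carries an energy of order $\pm\ell$, which is enough to trap the spheres lying between them.
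If the two fields have the same distribution of velocities, their energy densities cancel once the packets have spread, and everything escapes to infinity.
The proof borrows several known ideas: solving backwards from prescribed asymptotics~\cite{LS}, removing non-resonant interactions~\cite{Shatah}, and letting the phase of a WKB approximation depend on the exact solution~\cite{Grenier}.
Large but dispersed solutions of general relativity, necessarily without trapped surfaces, were constructed in Ref.~\cite{LOY}.

Section~\ref{sec:qg} reduces the theory in spherical symmetry to second-order equations.
In Sec.~\ref{sec:shell} we solve them to all orders at late times, and in Sec.~\ref{sec:exact} we show that an exact, future complete solution has this expansion.
We continue it to the past and find the trapped sphere in Sec.~\ref{sec:trap}.
Section~\ref{sec:conc} discusses the scope of the result.

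\section{Quadratic gravity}
\label{sec:qg}
Up to the Gauss-Bonnet term, the action is
\begin{equation}
S=\frac{M_p^2}{2}\int d^4x\sqrt{-\tilde g}\left(\tilde R+\frac{\tilde R^2}{6m_0^2}-\frac{\tilde C^2}{2m_2^2}\right),
\qquad m_0,m_2>0\ ,
\label{eq:action}
\end{equation}
where $\tilde C^2$ is the square of the Weyl tensor.
For $\bar g_{\mu\nu}=e^\chi\tilde g_{\mu\nu}$, with $e^\chi=1+\tilde R/3m_0^2$, the Lagrangian becomes
\begin{equation}
\bar R-\frac32(\bar\D\chi)^2-V-\frac{\bar C^2}{2m_2^2}\ ,\qquad V=\frac32m_0^2\left(1-e^{-\chi}\right)^2 .
\label{eq:bar}
\end{equation}
The Einstein frame metric of Refs.~\cite{HOW,KC} is
\begin{equation}
g^{\mu\nu}=(\det A)^{-1/2}\,\bar g^{\mu\alpha}A_\alpha^{\ \nu}\ ,\qquad
A_\mu^{\ \nu}=\delta_\mu^\nu-\frac{2}{m_2^2}\left(\bar R_\mu^{\ \nu}-\frac13\bar R\,\delta_\mu^\nu\right).
\label{eq:einstein}
\end{equation}
We shall follow all three metrics $\tilde g$, $\bar g$ and $g$.

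As in Refs.~\cite{FS,PSPP}, write $\bar g=r^2(\gamma_{ab}dx^adx^b+d\Omega^2)$.
The rotation group is compact, so this form may be inserted in the action~\cite{Palais}.
The product metric has scalar curvature $R_\gamma+2$ and squared Weyl tensor $(R_\gamma+2)^2/3$.
Equation~\eqref{eq:bar} therefore reduces to the two-dimensional Lagrangian
\begin{equation}
\rho^2(R_\gamma+2)+\frac32m_2^2\,(r^2-\rho^2)^2+6(\D r)^2-\frac32r^2(\D\chi)^2-r^4V\ ,
\end{equation}
where $\rho$ is an auxiliary field, equal on shell to
\begin{equation}
\rho^2=r^2-\frac{R_\gamma+2}{3m_2^2}\ .
\label{eq:rho}
\end{equation}
Now set $r^2=\rho^2e^\vp$, $z=e^\vp-1$ and $h_{ab}=\rho^2e^{3z}\gamma_{ab}$, so that
\begin{equation}
\bar g=e^\vp\left(e^{-3z}\,h_{ab}\,dx^adx^b+\rho^2d\Omega^2\right).
\label{eq:metric}
\end{equation}
After an integration by parts the terms in $\D\rho\cdot\D\vp$ cancel.
With derivatives and volume element referred to $h$, we are left with
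\begin{equation}
\mathcal L=\rho^2R_h+2(1+3z)N+2e^{-3z}+\frac32\rho^2e^\vp\left[(\D\vp)^2-(\D\chi)^2\right]+2\rho^2P\ ,
\label{eq:L}
\end{equation}
where $N\equiv(\D\rho)^2\equiv1-\mu$ and
\begin{equation}
P=\frac14e^{-3z}\left(3m_2^2z^2-2e^{2\vp}V\right)=\frac34\left(m_2^2\vp^2-m_0^2\chi^2\right)+\text{cubic terms}\ .
\end{equation}
The field $\vp$ is the spherical mode of the ghost.
We write $u=(\vp,\chi)$, and $m$ stands for $m_2$ or $m_0$ accordingly.

Define $\Lambda=(N-e^{-3z})/\rho^2$ and $\cD=\Box+2\rho^{-1}\D\rho\cdot\D$.
Varying $h$, $\vp$, $\chi$ and $\rho$ gives
\begin{align}
\D_a\D_b\rho&=H_{ab}\equiv\left[\frac{3z}{\rho}\,\partial_a\rho\,\partial_b\rho+\frac34\rho e^\vp\left(\partial_a\vp\,\partial_b\vp-\partial_a\chi\,\partial_b\chi\right)\right]^{\rm TF}+\frac{\rho}{2}(P-\Lambda)h_{ab}\ ,
\label{eq:H}\\
\cD\vp&=G_\vp\equiv2\Lambda-\frac12(\D\vp)^2-\frac12(\D\chi)^2+\frac23e^{-\vp}\partial_\vp P\ ,
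\label{eq:phi}\\
\cD\chi&=G_\chi\equiv-\D\vp\cdot\D\chi-\frac23e^{-\vp}\partial_\chi P\ ,
\label{eq:chi}\\
R_h&=6zP-2(1+3z)\Lambda+e^\vp\left[\frac6\rho\D\rho\cdot\D\vp-\frac32(\D\vp)^2+\frac32(\D\chi)^2\right].
\label{eq:R}
\end{align}
Here TF is the trace-free part, and the trace of Eq.~\eqref{eq:H} was used in Eq.~\eqref{eq:R}.
The Euler-Lagrange expressions obey the Noether identity
\begin{equation}
2\D^aE_{ab}+E_\rho\,\partial_b\rho+E_u\cdot\partial_bu=0\ ,\qquad
E_{ab}=-2\rho\left(X_{ab}-h_{ab}X^c_{\ c}\right),
\label{eq:noether}
\end{equation}
where $X_{ab}=\D_a\D_b\rho-H_{ab}$, $E_\vp=-3\rho^2e^\vp(\cD\vp-G_\vp)$ and $E_\chi=3\rho^2e^\vp(\cD\chi-G_\chi)$.

The Schwarzschild metric with mass parameter $M$ is a solution, with $R_\gamma+2=12M/r$.
At large $\rho$ it is described by functions analytic in $M$ and $1/\rho$,
\begin{equation}
u_M=\left(\frac{4M}{m_2^2\rho^3}+\dots,\ 0\right),\qquad \mu_M=\frac{2M}{\rho}+O(\rho^{-3})\ .
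\label{eq:schw}
\end{equation}

We shall also need the area radius $r_E$ of the Einstein frame.
By Eq.~\eqref{eq:einstein}, $r_E^4=r^4\det(A_a^{\ b})$.
We have $\bar R=(R_\gamma+2)/r^2-6\bar\D^a\bar\D_ar/r$, $\bar R_\theta^{\ \theta}=[1-(\bar\D r)^2]/r^2-\bar\D^a\bar\D_ar/r$ and $\bar R_{ab}^{\rm TF}=-2(\bar\D_a\bar\D_br)^{\rm TF}/r$.
Splitting $A_a^{\ b}$ into its trace and trace-free parts and using Eq.~\eqref{eq:rho}, we find
\begin{equation}
r_E^4=\left[\rho^2+\frac{2}{m_2^2}\left(1-(\bar\D r)^2\right)\right]^2+\frac{16r^2}{m_2^4}\det\left(\bar\D_a\bar\D^br\right)^{\rm TF}.
\label{eq:rE}
\end{equation}

\section{Outgoing shells}
\label{sec:shell}
Let $U$ be a unit timelike geodesic vector field of $h$.
In two dimensions $U=-\D\tau$ for a function $\tau$, and
\begin{equation}
h=-d\tau^2+\frac{(d\rho-v\,d\tau)^2}{W^2}\ ,\qquad W=\sqrt{N+v^2}\ .
\label{eq:geo}
\end{equation}
In the frame $e_0=U=\partial_\tau+v\partial_\rho$, $e_1=W\partial_\rho$, and with $K=\D\cdot U$, one has
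\begin{gather}
\D_0\D_0\rho=Uv\ ,\qquad \D_0\D_1\rho=UW=W(v_\rho-K)\ ,\qquad UK+K^2=\frac12R_h\ ,
\label{eq:ident}\\
\cD f=-f_{\tau\tau}-2vf_{\tau\rho}+Nf_{\rho\rho}-\left(K+\frac{2v}{\rho}\right)f_\tau+\left(\Box\rho+\frac{2N}{\rho}\right)f_\rho\ .
\label{eq:D}
\end{gather}
We first solve the system
\begin{equation}
Uv=H_{00}\ ,\qquad U\mu=2vH_{00}-2WH_{01}\ ,\qquad \cD u=G\ ,
\label{eq:red}
\end{equation}
with $K=v_\rho-H_{01}/W$ and with $\Box\rho$ replaced by $H^a_{\ a}$ in Eq.~\eqref{eq:D}.
The first two equations say that $X_{00}=X_{01}=0$.
The remaining equations will be recovered afterwards.

Let $\ell$ be a large radius, in a fixed unit of length, and put
\begin{equation}
T=\ell^{1/100}\ ,\qquad y=\frac{\rho-\ell}{\tau}\ ,\qquad a=\frac{\ell^{1/2}}{\rho\,\tau^{1/2}}\ .
\end{equation}
We work in the region $\tau\ge T^{1/2}$, $1/8\le y\le8$, where $a$, $\rho a^2$ and $1/\rho$ are all $O(1/\tau)$.
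Unless stated otherwise, constants are independent of $\ell$.
We write $O(\tau^{-\infty})$ for a quantity that decays faster than any power, with all its derivatives.
Since $\ell\le\tau^{200}$, such a quantity absorbs any power of $\ell$.

The free data are two smooth complex functions $F=(F_\vp,F_\chi)$ of a rapidity $\beta$, compactly supported in $1<\sinh\beta<2$ and bounded with their derivatives uniformly in $\ell$.
Setting $y=\sinh\beta$, define
\begin{equation}
\cA(y)=\frac{\sqrt{2\pi}}{m}\,e^{i\pi/4}F\ ,\qquad
\mathcal M(y)=\frac{3\pi\ell}{4}\int_0^y\left(|F_\chi|^2-|F_\vp|^2\right)dy\ .
\label{eq:mass}
\end{equation}
We require $|F_\chi|=\kappa|F_\vp|\not\equiv0$, and fix the constant $\kappa=1+O(1/\ell)$ so that $\mathcal M(2)$ is the prescribed mass $M$.
Then $\mathcal M$ and its derivatives are bounded, although each field carries an energy of order $\ell$.

Introduce unknowns $\hat u$, $\nu$, $\hat\mu$ through
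\begin{equation}
u=u_{\mathcal M(y)}(\rho)+a\,\hat u\ ,\qquad v=y+\nu\ ,\qquad \mu=\mu_{\mathcal M(y)}(\rho)+\frac{\ell}{\rho}\,\hat\mu\ ,
\end{equation}
and let $D$ be the $\tau$ derivative at fixed $y$.
Thus $\partial_\tau=D-y\tau^{-1}\partial_y$, $\partial_\rho=\tau^{-1}\partial_y$ and $Da/a=-y/\rho-1/2\tau$.
Since $H_{01}=O(\tau^{-2})$, we have $K=(1+\nu_y)/\tau+O(\tau^{-2})$, and Eq.~\eqref{eq:red} becomes
\begin{align}
(D^2+m_2^2)\hat\vp+\tau^{-1}(2\nu\partial_y+\nu_y)D\hat\vp+aQ_\vp-2a\tau\rho^{-1}\hat\mu&=\tau^{-2}(\cdots)\ ,
\label{eq:f1}\\
(D^2+m_0^2)\hat\chi+\tau^{-1}(2\nu\partial_y+\nu_y)D\hat\chi+aQ_\chi&=\tau^{-2}(\cdots)\ ,
\label{eq:f2}\\
D\nu+\tau^{-1}\nu(1+\nu_y)+\tfrac12\ell\rho^{-2}\hat\mu-\rho a^2\Theta&=\tau^{-2}(\cdots)\ ,
\label{eq:f3}\\
D\hat\mu+\tau^{-1}\nu\left(\hat\mu_y+2\mathcal M_y/\ell\right)-2\tau^{-1}(y+\nu)\Theta&=\tau^{-2}(\cdots)\ .
\label{eq:f4}
\end{align}
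The dots are smooth functions of the unknowns and their first two derivatives, with coefficients that stay bounded under repeated application of $\tau D$ and $\partial_y$.
They are polynomial except through the small quantities $u$, $\nu$ and $\mu$, in which we expand them in Taylor series.
The quadratic terms are
\begin{align}
Q_\vp&=\tfrac12(D\hat\vp)^2-4m_2^2\hat\vp^2+\tfrac12\left[(D\hat\chi)^2+m_0^2\hat\chi^2\right],\nonumber\\
Q_\chi&=D\hat\vp\,D\hat\chi-2m_0^2\hat\vp\hat\chi-\tfrac32m_0^2\hat\chi^2\ ,\\
\Theta&=\tfrac38\left[(D\hat\vp)^2-m_2^2\hat\vp^2-(D\hat\chi)^2+m_0^2\hat\chi^2\right].\nonumber
\end{align}

Let $\cS^k$ be the class of finite sums $\sum_\omega e^{i\omega\tau}f_\omega(\tau,y)$, with $\omega\in m_0\mathbb Z+m_2\mathbb Z$, such that every $(\tau D)^i\partial_y^jf_\omega$ is bounded by $\tau^{-k}$ times a polynomial in $\log\tau$.
We call a term resonant if its frequency is $\pm m_2$ in Eq.~\eqref{eq:f1}, $\pm m_0$ in Eq.~\eqref{eq:f2}, or zero in Eqs.~\eqref{eq:f3} and~\eqref{eq:f4}.
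A non-resonant error in $\cS^k$ can be removed, modulo $\cS^{k+1}$, by a correction in $\cS^k$: one divides by $m^2-\omega^2$ or by $i\omega$.

For $\hat u={\rm Re}(\cA e^{im\tau})$, whatever the amplitudes, $Q_\vp$, $Q_\chi$ and $\Theta$ have no resonant part.
Indeed, $\Theta$ contains only the frequencies $\pm2m_0$ and $\pm2m_2$.
The bracket in $Q_\vp$ does not oscillate, so $Q_\vp$ contains only $0$ and $\pm2m_2$.
The only possible resonance in $Q_\chi$ occurs for $m_2=2m_0$, and its coefficient $m_0m_2-2m_0^2$ then vanishes.
By polarisation, the same holds for the variations of these terms under a change of $\cA$.

Start from $\hat u={\rm Re}(\cA e^{im\tau})$ and $\nu=\hat\mu=0$.
The errors of order $1/\tau$ are non-resonant, and removing them leaves errors in $\cS^2$ with no logarithms.
Suppose inductively that the errors lie in $\cS^k$, with $k\ge2$, and that all corrections so far lie in $\cS^1$.
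We make five further corrections, in the following order.
\begin{enumerate}
\item Cancel the resonant error in Eq.~\eqref{eq:f4} with a non-oscillating $\delta\hat\mu\in\cS^{k-1}$, by integrating from infinity.
\item Cancel the resonant error $f$ now present in Eq.~\eqref{eq:f3} with $\delta\nu\in\cS^{k-1}$. We take $\tau\,\delta\nu=\int_\tau^\infty\tau f\,d\tau$ if $k>2$, and $\tau\,\delta\nu=\nu_0(y)-\int_T^\tau\tau f\,d\tau$ if $k=2$.
\item This adds $2\mathcal M_y\delta\nu/\ell\tau$ to Eq.~\eqref{eq:f4}. Cancel it with a further $\delta\hat\mu\in\ell^{-1}\cS^{k-1}$, whose effect on Eq.~\eqref{eq:f3} lies in $\rho^{-2}\cS^{k-1}\subset\cS^{k+1}$.
\item Cancel the resonant errors ${\rm Re}(fe^{im\tau})$ in Eqs.~\eqref{eq:f1} and~\eqref{eq:f2} with $\delta\hat u={\rm Re}(\delta\cA\,e^{im\tau})$, where $2im\,\delta\cA=\int_\tau^\infty f\,d\tau$.
\item Remove the non-resonant errors in $\cS^k$.
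\end{enumerate}
The terms produced through $Q$ and $\Theta$ in steps 2 and 4 are non-resonant modulo $\cS^{k+1}$, and so are those produced in Eq.~\eqref{eq:f1} by steps 1 and 3.
Every other term not already accounted for is a correction multiplied by $\tau^{-2}$, or by $\tau^{-1}\cS^1$, or is of the form $D^2\delta\cA$.
The new errors therefore lie in $\cS^{k+1}$.

For $y\notin[1,2]$ the function $\mathcal M$ is constant, and $\hat u=\hat\mu=0$ solves the last two equations in~\eqref{eq:red} for any $v$.
Hence $\hat u$ and $\hat\mu$ remain supported in $1\le y\le2$.
We sum the corrections by Borel's method, switching on the $k$-th one at a sufficiently late time independent of $\ell$.
This gives functions $u_*,v_*,\mu_*,K_*$ of $(\tau,\rho)$ which solve Eq.~\eqref{eq:red} up to $O(\tau^{-\infty})$.
The first logarithm appears in the non-oscillating $\delta\nu$ of step 2, so that
\begin{equation}
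\partial_\tau^i\partial_\rho^ju_*=O(a\tau^{-j})\ ,\qquad
\partial_\tau^i\partial_\rho^j\left(\mu_*,\,K_*,\,\partial_\tau v_*,\,\partial_\rho v_*\right)=O(\tau^{-1-j})\ .
\label{eq:bounds}
\end{equation}

The free function $\nu_0$ shifts $K(T,y)$ by $\nu_0'/T^2$, whereas later corrections change $K$ only in $\cS^3$.
We choose it to cancel the part of $K(T,y)-1/T$ of order $T^{-2}$.
Writing $\tilde O$ for bounds that hold up to powers of $\log T$, we then have
\begin{equation}
K_*(T,y)=T^{-1}+\tilde O(T^{-3})\ .
\label{eq:KT}
\end{equation}

It remains to check that $X_{11}$ and $E_\rho$ are negligible.
Up to $O(\tau^{-\infty})$ we have $E_{01}=E_{11}=0$, $E_{00}=-2\rho X_{11}$ and $\cD u-G=X_{11}u_\rho$.
The two components of Eq.~\eqref{eq:noether} then give
\begin{equation}
E_\rho=-E_u\cdot u_\rho\ ,\qquad
2(U+K)E_{00}=E_u\cdot u_\tau=O(\tau^{-2})\,E_{00}\ .
\label{eq:prop}
\end{equation}
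From $N=W^2-v^2$ we have $2\D_1\D_1\rho=N_\rho+2vH_{01}/W$.
As $\tau\to\infty$ at fixed $\ell$, this yields
\begin{equation}
\tau E_{00}\ \longrightarrow\ 2\mathcal M_y+\frac34\ell\left(m_2^2|\cA_\vp|^2-m_0^2|\cA_\chi|^2\right)=0\ ,
\end{equation}
by Eq.~\eqref{eq:mass}.
Now integrate Eq.~\eqref{eq:prop} from infinity along $U$.
Both $K-1/\tau$ and $Uy=\nu/\tau$ are integrable, so $E_{00}$ decays faster than any power for $1/4\le y\le4$.
By interpolation, so do its derivatives.
The starred fields thus satisfy all of Eqs.~\eqref{eq:H}--\eqref{eq:R} up to $O(\tau^{-\infty})$.

\section{Exact solutions}
\label{sec:exact}
The geodesic coordinates cover only the shell.
To include the centre and infinity we use
\begin{equation}
h=N^{-1}\left(-c^2dt^2+d\rho^2\right),\qquad \Pi=c^{-1}\partial_tu\ .
\end{equation}
We regard all fields as radial functions of $x\in\mathbb R^3$, with $|x|=\rho$, and a prime denotes $\partial_\rho$ at fixed $t$.
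Equations~\eqref{eq:phi} and~\eqref{eq:chi}, together with the radial component and the trace of Eq.~\eqref{eq:H}, read
\begin{gather}
\partial_t\Pi=\partial_i(c\,\partial_iu)-cG/N\ ,
\label{eq:wave}\\
(\rho\mu)'=\left(3z/\rho+\rho J\right)\rho\mu-\rho^2(P+J+Z)\ ,\qquad c'/c=\rho(P-\Lambda)/N\ ,
\label{eq:radial}
\end{gather}
where
\begin{equation}
J=\frac34e^\vp\left(\Pi_\vp^2+\vp'^2-\Pi_\chi^2-\chi'^2\right),\qquad
Z=\frac{e^{-3z}-1+3z}{\rho^2}\ ,\qquad \Lambda=\frac{3z-\mu}{\rho^2}-Z\ .
\end{equation}
At the centre we impose $\vp=\Pi_\vp=\mu=0$.
The other field equations then follow from Eq.~\eqref{eq:noether}.
Its $t$ component says that $cE_{t\rho}$ is independent of $\rho$, so it vanishes, as it does at the centre.
Its $\rho$ component gives $E_\rho=0$.

Let us show that the inverse powers of $\rho$ are harmless for $(u,\Pi)\in H^s\times H^{s-1}(\mathbb R^3)$, $s\ge4$.
By scaling, the average $Bf(x)=\int_0^1\lambda^2f(\lambda x)\,d\lambda$ is bounded on every $H^k$, $k\ge0$.
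If $f\in H^k$ is radial, with $k\ge2$ and $f(0)=0$, then
\begin{equation}
\frac{x_if}{\rho^2}=\int_0^1(\partial_if)(\lambda x)\,d\lambda\ \in H^{k-1}\ ,
\label{eq:hardy}
\end{equation}
by Hardy's inequality for the $L^2$ norm and by scaling for the derivatives.
It follows that $w=f-3\int_\rho^\infty f\,d\rho/\rho$ lies in $H^k$.
One checks that
\begin{equation}
f=w-3Bw\ ,\qquad fY_{ij}=\left(\frac{\partial_i\partial_j}{\partial_k\partial_k}-\frac13\delta_{ij}\right)w\ ,\qquad Y_{ij}\equiv\frac{x_ix_j}{\rho^2}-\frac13\delta_{ij}\ .
\end{equation}
Hence $f$ and $fY_{ij}$ have equivalent $H^k$ norms.

With $I=\exp\int_0^\rho(3z/\rho+\rho J)\,d\rho$, Eq.~\eqref{eq:radial} gives $\mu/\rho^2=-I\,B[(P+J+Z)/I]$.
Using Eq.~\eqref{eq:hardy}, and the radial inequality $\rho|f|\le C\|f\|_{H^1}$ at large $\rho$, we find that $\mu/\rho^2$ and $\partial_ic$ lie in $H^{s-1}$.
So do
\begin{equation}
G_\vp/N-\left(m_2^2+6/\rho^2\right)\vp\qquad\text{and}\qquad G_\chi/N-m_0^2\chi\ .
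\label{eq:sources}
\end{equation}
The first of these vanishes at the centre, where $\mu/\rho^2=V/6+\Pi_\chi^2/4$.
The term $6/\rho^2$ is exactly the angular part of the Laplacian on $Y_{ij}$.
Equation~\eqref{eq:wave} is therefore a regular Klein-Gordon system for $\vp Y_{ij}$ and $\chi$, whose coefficients and sources lose no derivatives and obey the usual product estimates.
The standard iteration for symmetric hyperbolic systems~\cite{Majda} gives a unique local solution.
It keeps all its initial regularity as long as its $H^4\times H^3$ norm is bounded and $N$ stays away from zero.
For smooth data $\Lambda$ is smooth, and so is the metric~\eqref{eq:metric}, whose spatial part is $e^\vp(\delta_{ij}-\Lambda x_ix_j/N)$.

We now pick a late time $t_n$.
In the approximate spacetime, take the curve $d\tau/d\rho=-v_*/N_*$ that runs from $(\tau,y)=(t_n,1/2)$ to $y=3$.
Read off $(u,\Pi)$ on it, extend them by zero inside and by $(u_M,0)$ outside, and evolve Eqs.~\eqref{eq:wave} and~\eqref{eq:radial} backwards.
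In this exact solution, launch geodesics with $v=v_*$ from the same interval of $\rho$.
They sweep out a region that we call the tube, in which they define exact functions $\tau$, $v$ and $K$, with $\tau'=-v/N$.
We take $\tau=t_n$ at the initial point of its inner edge, and label the slices so that $t=\tau$ along that edge.

The starred fields will be evaluated at the \emph{exact} $(\tau,\rho)$.
This matters: a comparison at fixed $(t,\rho)$ would contain the phase shift caused by the change in the lapse, which is too large for the estimate below.
We extend $(u_*,\mu_*)$ by zero in the region enclosed by the tube and by $(u_M,\mu_M)$ beyond it.
Put $\delta u=u-u_*$, and similarly for the other fields, and define
\begin{gather}
\delta_1=\left(\delta u,\ \partial_i\delta u,\ c^{-1}\partial_t\delta u\right),\qquad
\delta_2=\left(\delta v,\ \delta\mu,\ t\,\delta K\right),\qquad b=[t(\ell+t)]^{-1/2}\ ,\nonumber\\
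\cE(t)=\|\delta_1\|_{H^{s-1}(\mathbb R^3)}+b\,\|\delta_2\|_{H^{s-1}({\rm tube})}\ .
\end{gather}
At $t_n$, the function $\mu_*$ satisfies Eq.~\eqref{eq:radial} up to $O(t_n^{-\infty})$, and $I^{\pm1}$ are bounded.
Thus $\delta\mu=O(t_n^{-\infty})$.
The same then holds for the error in $\tau$ and, by Eq.~\eqref{eq:ident}, for $\delta K$.
Hence $\cE(t_n)=O(t_n^{-\infty})$.

Assume that $\cE\le t^{-p}$ on an interval $[t_1,t_n]$ with $t_1\ge T$.
Since $\ell\le t^{100}$, we can fix $p$ so large that all terms at least quadratic in the differences are bounded by $\cE/t^2$.
Because $Uy=(\nu+\delta v)/\tau$, the edges of the tube stay close to $y=1/2$ and $y=3$.
On a slice $y'\ge1/\tau$ and $\tau'=O(1)$, so both $\tau$ and the width of the tube are comparable to $t$.
In the tube we therefore have
\begin{equation}
a\le Cb\ ,\qquad \rho^{-1}\le Cb\le C/t\ ,\qquad \rho b^2\le C/t\ .
\label{eq:sizes}
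\end{equation}
By Eqs.~\eqref{eq:bounds} and~\eqref{eq:radial}, $c'/c$ and its radial derivatives are $O(1/t)$ in the tube and $O(\rho^{-2})$ beyond it, apart from terms controlled by $\cE$.
Since $c=W$ on the inner edge, $c$ is bounded above and below everywhere.

We can now list the terms linear in the differences.
In the formulae below the coefficients obey the stated bounds together with their radial derivatives, and errors $O(t^{-\infty})$ are omitted.
In the tube, Eqs.~\eqref{eq:H}, \eqref{eq:R} and~\eqref{eq:bounds} give, in the frame $(e_0,e_1)$,
\begin{equation}
\delta H_{ab}=O(\rho b)\,\delta_1+O(t^{-1})\,\delta_2\ ,\qquad
\delta R_h=O(b)\,\delta_1+O(t^{-2})\,\delta_2\ .
\end{equation}
The transport equations are
\begin{align}
U\delta v&=\delta H_{00}-\delta v\,\partial_\rho v_*\ ,\qquad
U\delta\mu=\delta(2vH_{00}-2WH_{01})-\delta v\,\partial_\rho\mu_*\ ,\nonumber\\
U\delta K&=\tfrac12\delta R_h-(K+K_*)\delta K-\delta v\,\partial_\rho K_*\ .
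\end{align}
With Eq.~\eqref{eq:sizes} they imply
\begin{equation}
U(b\,\delta_2)=O(t^{-1})\,\delta_1+O(t^{-1})\,b\,\delta_2\ .
\label{eq:transport}
\end{equation}
For the wave equations, Eq.~\eqref{eq:D} gives
\begin{equation}
(\cD-\cD_*)u_*=-2\delta v\,\partial_\tau\partial_\rho u_*-\delta\mu\,\partial_\rho^2u_*-\left(\delta K+\frac{2\delta v}{\rho}\right)\partial_\tau u_*+\left(\delta H^a_{\ a}-\frac{2\delta\mu}{\rho}\right)\partial_\rho u_*\ .
\end{equation}
This has the same form as the right-hand side of Eq.~\eqref{eq:transport}.
So does $\delta G-m^2\delta u$, since $\rho^{-2}\le Cb/t$, and so does $(N^{-1}-1)m^2\delta u$.

In the region enclosed by the tube, the sources~\eqref{eq:sources} are quadratic in $\delta_1$.
Beyond the tube, their linear terms are $O(\rho^{-1})\delta_1+O(\rho^{-2})\delta\mu$.
For $y\ge2$, Eq.~\eqref{eq:radial} gives $(\rho\,\delta\mu)'=O(\rho^{-4})\rho\,\delta\mu+O(\rho^{-1})\delta_1$, plus quadratic terms whose integral is $O(\cE^2)$.
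The part of the tube with $y\ge2$ has width of order $t$, so it contains a point where $|\rho\,\delta\mu|\le Ct^{-1/2}\cE/b=C(\ell+t)^{1/2}\cE$.
Integrating from that point, we obtain
\begin{equation}
|\rho\,\delta\mu|\le C(\ell+t)^{1/2}\cE\ ,\qquad \|\rho^{-2}\delta\mu\|_{H^{s-1}}\le C\cE/t
\label{eq:ext}
\end{equation}
beyond the tube.

Altogether, $\psi=\delta\vp\,Y_{ij}$ and $\psi=\delta\chi$ satisfy
\begin{equation}
\left\|\partial_t(c^{-1}\partial_t\psi)-\partial_i(c\,\partial_i\psi)+cm^2\psi\right\|_{H^{s-1}}\le C\cE/t+O(t^{-\infty})\ .
\end{equation}
We use the energy given by the sum of the squared $H^{s-1}$ norms of $c^{-1}\partial_t\psi$, $\partial_i\psi$, $m\psi$ and $b\,\delta_2$.
Its square root is equivalent to $\cE$, and we give it the same name.
Besides the sources just estimated, its time derivative contains only terms with a spatial derivative of $c$, of the transport speed $cv/W$, or of the volume factor $\rho^2$ in the tube.
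Each of these supplies a factor $O(1/t)$.
The edges move with $U$ and give no boundary terms.
Therefore, for every $q$,
\begin{equation}
\left|\frac{d\cE}{dt}\right|\le\frac{C_s}{t}\,\cE+C_{s,q}\,t^{-q}\ ,
\label{eq:energy}
\end{equation}
where $C_s$ does not depend on $q$, $n$ or $\ell$.
For $q>C_s+1$, integration from $t_n$ gives $\cE\le C'_{s,q}t^{1-q}$.

Taking also $q>p+1$, this improves the assumption $\cE\le t^{-p}$ whenever $t$ exceeds a constant $t_s$ independent of $\ell$.
Choose $\ell$ so large that $T>t_{10}$.
Then the solution and its tube exist on $[T,t_n]$, with bounds independent of $n$.
For $s>10$ the estimate holds for $t\ge\max(T,t_s)$, and persistence of regularity covers the remaining finite interval.
By the Arzel\`a-Ascoli theorem, a subsequence converges as $t_n\to\infty$.
The limit is a smooth exact solution on $t\ge T$, with
\begin{equation}
\cE(t)=O(t^{-\infty})\ ,
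\label{eq:final}
\end{equation}
uniformly in $\ell$ for $s\le10$.

This solution is asymptotically flat.
Equation~\eqref{eq:H} gives $\partial_t(\rho\mu)=-\frac32cN\rho^2e^\vp(\Pi_\vp\vp'-\Pi_\chi\chi')$, which is integrable in $\rho$.
The limit of $\rho\mu$ at infinity is thus independent of $t$, and by Eqs.~\eqref{eq:ext} and~\eqref{eq:final} it equals $2M$.
We can then integrate Eq.~\eqref{eq:radial} inwards, which controls $\delta\mu$ by the values of $\delta_1$ at larger radii.
Fix $\ell$, and consider the region $\rho\ge\rho_1-t\sup c$, $T\le t\le\theta\rho_1$.
For a small constant $\theta$ and all large $\rho_1$ it lies beyond the tube.
The flux through its boundary has the favourable sign for backward evolution, so the energy estimate holds there with no inhomogeneous term.
At $t=T$ the norm of $\delta_1$ on $\rho\ge\rho_1$ is therefore at most $C\rho_1^{C}\cE(\theta\rho_1)=O(\rho_1^{-\infty})$.
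The data approach those of Schwarzschild faster than any power of $1/\rho$.

By Eqs.~\eqref{eq:metric}, \eqref{eq:H}, \eqref{eq:R}, \eqref{eq:bounds} and~\eqref{eq:final}, the fields $u$, the curvature of $\bar g$ and their first two derivatives are $O(\ell^{-1/2})$ in an orthonormal frame adapted to the slices.
In particular $A_\mu^{\ \nu}$ is close to the identity, so $g$ is a smooth Lorentzian metric close to $\bar g$.
At fixed $\ell$ the same quantities are $O(t^{-3/2})$, and so is $H_{ab}$.
Let $n_\mu dx^\mu=-\alpha\,dt$ be the unit normal for $\bar g$, where $\alpha$ is bounded above and below.
Then $\bar\D n=O(t^{-3/2})$, and the three Levi-Civita connections differ by $O(t^{-3/2})$.

Along a future causal geodesic of any of the three metrics, with affine parameter $\lambda$, it follows that
\begin{equation}
\left|\frac{d}{dt}\log\left(\alpha\,\frac{dt}{d\lambda}\right)\right|\le C(\ell)\,t^{-3/2}\ .
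\end{equation}
Hence $dt/d\lambda$ is bounded.
Coordinate speeds are bounded too, so an inextendible geodesic reaches $t=\infty$, and it takes an infinite affine parameter to do so.
All three metrics are future causally geodesically complete.
Finally, $\rho a\to0$ as $t\to\infty$, so the squared gradient of each area radius tends uniformly to one.
No round sphere is trapped at late times.

\section{Trapped surfaces}
\label{sec:trap}
We now continue the solution to the past of the segment $\Gamma=\{t=T,\ |\rho-\ell|\le4T\}$.
Set $\epsilon=\ell^{-1/2}=T^{-50}$, and let $o(1)$ refer to $\ell\to\infty$.
Embed $\Gamma$ in a Minkowski plane, with coordinates $(\xi^0,\xi^1)$, preserving its arclength and extrinsic curvature.
We can then look for $h=e^{2\sigma}[-(d\xi^0)^2+(d\xi^1)^2]$, with $\sigma=\partial\sigma=0$ on $\Gamma$.

We first identify the data in these coordinates.
For $\tau$ comparable to $T$ we have $R_h=O(\epsilon^2)$, so Eq.~\eqref{eq:ident} gives $U(1/K)=1+O(\epsilon^2T^2)$.
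With Eq.~\eqref{eq:KT}, this yields $\tau K=1+\tilde O(T^{-2})$ on the part of $\Gamma$ in the tube.
Let $\beta$ be the rapidity of $U$ in the plane, and let $e^1$ be the form dual to $e_1$.
Along $\Gamma$,
\begin{equation}
d\beta=Ke^1\ ,\qquad d\,{\rm arsinh}\,y=\frac{e^1}{\tau}+\tilde O(T^{-2})\ ,\qquad
\D_a(\tau U^b)=\delta_a^b+(\tau K-1)\,e^1_a\,e_1^b\ .
\end{equation}
Integrating over a length $O(T)$, and applying a boost and a translation, we obtain
\begin{equation}
y=\sinh\beta+\tilde O(T^{-1})\ ,\qquad (\xi^0,\xi^1)=\tau(\cosh\beta,\sinh\beta)+\tilde O(T^{-1})\ .
\label{eq:match}
\end{equation}
Since $v=\sinh\beta+o(1)$ and $W=\cosh\beta+o(1)$, it follows that
\begin{equation}
\partial_\pm\rho=\pm1+o(1)\ ,\qquad \partial_\pm\equiv\partial_{\xi^0}\pm\partial_{\xi^1}\ .
\label{eq:exit}
\end{equation}
This extends to all of $\Gamma$, because $H_{ab}=O(\ell^{-2})$ off the tube.
As $\Gamma$ is tangent to $\D\rho$, it is almost horizontal, at the height $\xi^0=(\sqrt5/2+o(1))T$.
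The origin lies well inside its past domain of dependence.

Consider the free Klein-Gordon fields $u_1=(\vp_1,\chi_1)$ given by
\begin{equation}
u_1=m^{-1/2}\,{\rm Re}\int F(\beta)\,e^{im(\xi^0\cosh\beta-\xi^1\sinh\beta)}\,d\beta\ .
\label{eq:free}
\end{equation}
By stationary phase and Eq.~\eqref{eq:match}, $u_1=\tau^{-1/2}{\rm Re}(\cA e^{im\tau})+\tilde O(T^{-3/2})$ on the part of $\Gamma$ in the tube, and $u_1=O(T^{-\infty})$ on the rest.
Moreover $a=\epsilon\tau^{-1/2}[1+O(T/\ell)]$.
Thus $u/\epsilon-u_1$ and its gradient are $\tilde O(T^{-3/2})$ on $\Gamma$, and their $L^2$ norms tend to zero.
The higher Sobolev norms of $u/\epsilon$ and $u_1$ are bounded, up to the order $8$ that we need.

In these coordinates, Eqs.~\eqref{eq:phi}--\eqref{eq:R} and the trace of Eq.~\eqref{eq:H} are semilinear wave equations for $u$, $\sigma$ and $\rho$.
We solve them in the past domain of dependence of $\Gamma$, down to $\xi^0=-T$, using one-dimensional $H^7$ norms on the time translates of $\Gamma$.
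Suppose that $u$, $\sigma$ and their gradients have norms at most $\epsilon T$, and that $\partial\rho$ has norm at most $T^4$.
Then $\rho=\ell+O(T^5)$.
The sources of the Klein-Gordon equations for $u$ and of the wave equation for $\sigma$ are $O(\epsilon^2T^2)$, and the source for $\rho$ is $O(T^2)$.
Over a time $O(T)$, the energy estimates give
\begin{equation}
u=u_{\rm free}+O(\epsilon^2T^3)=O(\epsilon)\ ,\qquad \sigma=O(\epsilon^2T^4)\ ,\qquad \partial\rho=O(T^3)\ ,
\label{eq:lens}
\end{equation}
where $u_{\rm free}$ is the free field with the same data, and the first two bounds hold for the gradients too.
This improves the assumptions, so the solution exists throughout the region.
Its curvature is $O(\epsilon)$ in all three frames.
By Eq.~\eqref{eq:noether}, $\partial_\mp E_{\pm\pm}=0$, so the trace-free part of Eq.~\eqref{eq:H} propagates from $\Gamma$.
By uniqueness, the solution joins smoothly to that of Sec.~\ref{sec:exact}.

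The energy of $u/\epsilon-u_1$ tends to zero, and so does its flux through null lines.
By interpolation, $u/\epsilon-u_1\to0$ in $C^3$ near the origin.
The null components of Eq.~\eqref{eq:H} are
\begin{equation}
e^{2\sigma}\partial_\pm\left(e^{-2\sigma}\partial_\pm\rho\right)=\frac{3z}{\rho}(\partial_\pm\rho)^2+\frac34\rho e^\vp\left[(\partial_\pm\vp)^2-(\partial_\pm\chi)^2\right].
\end{equation}
Integrate them along the two light rays from the origin to $\Gamma$.
The first term on the right contributes $O(\epsilon^3T^7)$, and $\rho\epsilon^2\to1$.
With Eq.~\eqref{eq:exit} we find
\begin{equation}
\partial_\pm\rho(0)=\pm1-\frac34\int_0^\infty\left[(\partial_\pm\vp_1)^2-(\partial_\pm\chi_1)^2\right](\lambda,\pm\lambda)\,d\lambda+o(1)\ .
\label{eq:expansion}
\end{equation}

We are still free to choose the profiles.
Take non-zero smooth functions $f_1,f_2,f_3\ge0$ with disjoint compact supports in $1<\sinh\beta<2$, the support of $f_1$ lying below that of $f_2$.
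Define
\begin{equation}
p_j^\pm=\frac{3\pi}{4}\int e^{\mp\beta}f_j^2\,d\beta\ .
\end{equation}
Normalise the functions so that $p_1^-=p_2^-$.
Since $e^{-2\beta}$ is decreasing, this implies $p_1^+>p_2^+$, and a common rescaling makes $p_1^+-p_2^+=2$.
We set
\begin{align}
F_\vp&=f_1e^{im_2L\sinh\beta}+f_2e^{-im_2L\sinh\beta}+i\eta f_3\ ,\nonumber\\
F_\chi&=\kappa\left(f_1e^{-im_0L\sinh\beta}+f_2e^{im_0L\sinh\beta}-i\eta f_3\right),
\end{align}
with $\eta>0$ small and $L$ large.
The supports are disjoint, so $|F_\chi|=\kappa|F_\vp|$, as required.
The phases place a slow ghost packet and a fast scalar packet at $\xi^1=L$, and a fast ghost packet and a slow scalar packet at $\xi^1=-L$.

For a single packet with profile $f_j$, Plancherel's theorem in the variable $me^{\mp\beta}$ gives
\begin{equation}
\frac34\int_{-\infty}^\infty(\partial_\pm u_1)^2(\lambda,\pm\lambda)\,d\lambda=p_j^\pm\ .
\end{equation}
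For a packet placed at $\xi^1=L$, the $\beta$ derivative of the phase in Eq.~\eqref{eq:free} is $m(L\cosh\beta\mp\lambda e^{\mp\beta})$.
On the half-lines $\pm\lambda\le0$ it is bounded below by a multiple of $L+|\lambda|$, so their contribution vanishes as $L\to\infty$.
Such a packet therefore contributes in full to the outgoing integral in Eq.~\eqref{eq:expansion}, and not at all to the ingoing one.
The opposite holds for a packet at $\xi^1=-L$.
By the Cauchy-Schwarz inequality, the terms with $f_3$ contribute $O(\eta)$, uniformly in $L$.
Up to $O(\eta)$ and errors that vanish as $\ell\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}
\partial_+\rho(0)=1-(p_1^+-p_2^+)=-1\ ,\qquad
\partial_-\rho(0)=-1-(p_2^--p_1^-)=-1\ .
\label{eq:trapped}
\end{equation}

We must still pass from $\rho$ to the three area radii.
As $L\to\infty$, the displaced packets and their derivatives vanish at the origin, and only $f_3$ remains.
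Inserting $r=\rho e^{\vp/2}$ and Eq.~\eqref{eq:lens} in Eq.~\eqref{eq:rE} gives
\begin{equation}
r_E=\rho+\mathcal Q(\partial\vp_1,\partial^2\vp_1)+o(1)
\end{equation}
in $C^1$ near the origin, where $\mathcal Q$ is a fixed quadratic form.
Its gradient at the origin is $O(\eta^2)$ for large $L$, so both $\partial_\pm r_E(0)$ are close to $-1$.
The radial null directions of $g$ differ from $\partial_\pm$ by $O(\epsilon)$.
The sphere at the origin is therefore future trapped in the Einstein frame.

The metrics $\bar g$ and $\tilde g$ have the same radial null directions as $h$.
Their area radii $r$ and $\tilde r=re^{-\chi/2}$ satisfy
\begin{equation}
\partial_\pm\log r=\frac\epsilon2\left[\partial_\pm\vp_1+o(1)\right],\qquad
\partial_\pm\log\tilde r=\frac\epsilon2\left[\partial_\pm\vp_1-\partial_\pm\chi_1+o(1)\right].
\end{equation}
At the origin, $f_3$ contributes $-\eta\,m_2^{1/2}\int e^{\mp\beta}f_3\,d\beta<0$ to $\partial_\pm\vp_1$, and a positive amount to $\partial_\pm\chi_1$.
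All four derivatives are thus negative, provided we choose first $\eta$ small, then $L$ large, and finally $\ell$ large.

To obtain a Cauchy surface $\Sigma$ through this sphere, bend the slice $t=T$ down to the origin within $|\xi^1|<3T$.
This can be done smoothly with slope less than $1/2$, so $\Sigma$ is spacelike for all three metrics.
Its future consists of the region $t\ge T$ and a compact region, which every causal curve leaves through $\Gamma$.
We have thus proved the following result.

\medskip\noindent
{\bf Theorem.}
{\em Let $m_0,m_2>0$ and $M\in\mathbb R$.
For every sufficiently large $\ell$, the action~\eqref{eq:action} has a smooth, spherically symmetric vacuum solution, defined to the future of a hypersurface $\Sigma\simeq\mathbb R^3$, such that each of the metrics $\tilde g$, $\bar g$ and $g$ has the following properties.
\begin{enumerate}
\item $\Sigma$ is an asymptotically flat Cauchy surface. Its data approach those of the Schwarzschild metric of mass $M$ faster than any inverse power of the radius.
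\item $\Sigma$ contains a future trapped sphere, the same for the three metrics, with area radius $\ell\,(1+o(1))$.
\item Every timelike or null geodesic is future complete.
\item In an orthonormal frame, the Riemann tensor is bounded everywhere by $C\ell^{-1/2}$, with $C$ independent of $\ell$. At late times it is $O(t^{-3/2})$ and no round sphere is trapped.
\end{enumerate}}

\section{Conclusions}
\label{sec:conc}
A trapped surface in an isolated system does not force a singularity in quadratic gravity.
This turns the possibility raised in Refs.~\cite{KC,KuCa} into a theorem about the full vacuum equations.
It requires no matter, cosmological constant, tachyon or special relation between the couplings.
Because the same solution is trapped and complete for all three metrics, the effect is not produced by the passage to the Einstein frame.
It does not require large curvature either, and the size of the trapped sphere is not bounded in terms of the total mass.

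The ghost is indispensable.
Without the Weyl term one has $g=\bar g$ and $\Delta=\frac32(k^\mu\partial_\mu\chi)^2\ge0$ for null $k^\mu$, so Penrose's theorem forbids the first three properties from holding together.
With it, Eq.~\eqref{eq:expansion} measures the defocusing: the outgoing light rays start with negative expansion and recover a positive one by crossing the ghost packets.

Our result concerns the classical equations of the action~\eqref{eq:action}, with the ghost excited.
The fields oscillate at frequencies of order $m_0$ and $m_2$, so these solutions are absent if the higher derivatives are treated perturbatively, or if the ghost is removed from the asymptotic states.
We have proved completeness only to the future, which is the direction addressed by Penrose's theorem, and we do not claim that generic collapse is regular.
Whether the solutions are complete to the past, and whether they are stable under non-spherical perturbations, remain open questions.

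\end{document}
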